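# Contractibility of spaces of invariant positive scalar curvature metrics under the optimal local hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a compact Lie group act effectively on a closed connected manifold. We prove that the space of invariant metrics of positive scalar curvature is contractible if the identity component is non-abelian, or if some circle subgroup has a fixed component of codimension two. Bär and Hanke proved this for a *normal* circle with such a component. In the non-abelian case our result upgrades the Lawson–Yau existence theorem to contractibility. We show that no weaker hypothesis on the local structure of the action guarantees even existence. We also determine the homotopy type for locally free torus actions in terms of the orbit space.

## 1. Introduction

Throughout, $\Gamma$ is a compact Lie group, possibly disconnected, with identity component $\Gamma_0$. It acts smoothly and effectively on a closed connected manifold $M$ of dimension $n\ge2$. Effectiveness is no restriction, since one can divide by the kernel of the action.

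Let $\mathcal R^\Gamma(M)$ be the space of invariant Riemannian metrics with the $C^\infty$-topology. Let $\mathcal R^\Gamma_{>0}(M)$ be the subspace of metrics of positive scalar curvature (psc). Contractible spaces are non-empty by convention.

### Previous results

There are two general existence theorems.

* Lawson and Yau [LY] proved that $M$ has a psc metric if $\Gamma_0$ is non-abelian. Cavenaghi, e Silva and Sperança [CSS, Thm. 1.6] showed that the Cheeger deformation of any invariant metric then eventually has psc. This does not determine the topology of $\mathcal R^\Gamma_{>0}(M)$, because it gives no control at intermediate times.
* Wiemeler [W1] proved that $\mathcal R^\Gamma_{>0}(M)\neq\emptyset$ if a central circle has a fixed component of codimension two.

To my knowledge, the best result on the homotopy type in arbitrary dimension is due to Bär and Hanke [BH]: *if a normal circle subgroup of $\Gamma$ has a fixed component of codimension two, then $\mathcal R^\Gamma_{>0}(M)$ is contractible.* In dimension three the space is always empty or contractible, by Bamler–Kleiner [BK] and Chow–Li [CL].

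For free torus actions, Bérard-Bergery [BB] showed that $M$ has an invariant psc metric if and only if the orbit space has a psc metric. Wiemeler [W2] observed that his construction works in families.

### New results

**Theorem 1.** *Suppose that at least one of the following holds:*

* **(A)** *$\Gamma_0$ is non-abelian;*
* **(B)** *some circle subgroup of $\Gamma$ has a fixed component of codimension two.*

*Then $\mathcal R^\Gamma_{>0}(M)$ is contractible.*

Case (A) needs no assumption on fixed points. It covers every non-trivial action of $\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, and every transitive action on a manifold other than a torus. The contraction is given by an explicit formula.

Case (B) removes the normality assumption from [BH]. For example, it applies to $T^k\rtimes S_{k+1}$ acting on $\mathbb{CP}^k$, $k\geq2$, where there is no normal circle. The proof does not use the theorems of [BH].

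Say that two $\Gamma$-manifolds have the *same local type* if every orbit of either one has an invariant neighbourhood equivariantly diffeomorphic to an invariant open subset of the other.

**Theorem 2 (optimality).** *The following are equivalent.*

1. *The action on $M$ satisfies (A) or (B).*
2. *$\mathcal R^\Gamma_{>0}(M')$ is contractible for every closed connected $M'$ of the same local type as $M$.*
3. *$\mathcal R^\Gamma_{>0}(M')$ is non-empty for every such $M'$.*

When (A) and (B) both fail, the answer can depend on the global topology. For locally free actions we reduce it to the non-equivariant problem.

**Theorem 3.** *If $\Gamma_0$ is a torus acting with finite isotropy groups, then $\mathcal R^\Gamma_{>0}(M)$ is homotopy equivalent to the space $\mathcal R_{>0}(M/\Gamma)$ of psc metrics on the orbifold $M/\Gamma$.*

Consider the two Hopf actions on $S^7$. The space $\mathcal R^{S^1}_{>0}(S^7)\simeq\mathcal R_{>0}(\mathbb{CP}^3)$ has infinitely many non-trivial homotopy groups by [BERW], whereas $\mathcal R^{\mathrm{SU}(2)}_{>0}(S^7)$ is contractible.

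**Corollary 4.** *For every action of cohomogeneity at most two, $\mathcal R^\Gamma_{>0}(M)$ is empty or contractible.*

### Method

The main tool is Proposition 3.1. It says that Perelman's weighted scalar curvature [Pe], taken with a fixed invariant measure, is pointwise non-decreasing along the Cheeger deformation [Ch] of any compact group action. It has two precursors. Lott [Lo] compared weighted scalar curvatures in Riemannian submersions. For one circle, Bär and Hanke [BH, §4] cancelled the Ricci term in the variation of scalar curvature by a simultaneous conformal change.

In case (A) the weighted curvature grows at a uniform linear rate. For tori, the limit of the deformation is a Dirichlet eigenvalue problem on the orbit space. Under (B) the orbit space has a boundary face, and we push this face inwards until the eigenvalue is positive.

Theorem 2 also uses the theorem of Schoen and Yau that a connected sum of a closed manifold with a torus has no psc metric. The other results do not depend on it.

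## 2. Weighted scalar curvature

We write $\Delta=\operatorname{div}\operatorname{grad}$. Fix an even smooth function $\eta:\mathbb R\to[0,1]$ that is supported in $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$.

Let $(Y,g)$ be a Riemannian manifold or orbifold, not necessarily compact. Put
$$
Q_g(v)=\int_Y\big(4|dv|^2+\mathrm{scal}_g\,v^2\big)\,d\mathrm{vol}_g,
\qquad
\lambda(g)=\inf_{0\ne v\in C_c^\infty(Y)}\frac{Q_g(v)}{\|v\|^2_{L^2(g)}} .
$$
For a smooth positive measure $m=e^{-f}d\mathrm{vol}_g$, put
$$
S(g,m)=\mathrm{scal}_g+2\Delta f-|df|^2 .
$$
This is unchanged if $m$ is multiplied by a constant. Integration by parts gives
$$
Q_g(e^{-f/2}u)=\int_Y\big(4|du|^2+S(g,m)u^2\big)\,dm,\qquad u\in C_c^\infty(Y). \tag{2.1}
$$
In particular, $\lambda(g)\ge\inf S(g,m)$.

Suppose $Y$ is closed and connected. Then $\lambda(g)$ is the lowest eigenvalue of $-4\Delta+\mathrm{scal}_g$, and it is simple. Both $\lambda(g)$ and the positive $L^2$-normalized eigenfunction $v_g$ depend continuously on $g$ in the $C^\infty$-topology. The function $v_g$ is invariant under isometries, and
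$$S(g,v_g^2\,d\mathrm{vol}_g)\equiv\lambda(g).$$

Let $\dim Y=n\ge2$ and $g^s=e^{-2sf/(n-1)}g$. The conformal change formulas [Be, 1.159] give
$$
\mathrm{scal}_{g^s}=e^{\frac{2sf}{n-1}}\Big(\mathrm{scal}_g+2s\Delta f-\tfrac{n-2}{n-1}s^2|df|^2\Big), \tag{2.2}
$$
$$
S\big(g^s,e^{-(1-s)f}d\mathrm{vol}_{g^s}\big)=e^{\frac{2sf}{n-1}}\Big(S(g,m)+\tfrac{s(2-s)}{n-1}|df|^2\Big). \tag{2.3}
$$
For $s=1$, the left side of (2.3) is $\mathrm{scal}_{g^1}$.

Without symmetry, the next lemma is a case of a theorem of Antonelli, Frenck and Hanke [AFH], which extends work of Botvinnik–Rosenberg and Li–Mantoulidis.

**Lemma 2.1.** *The inclusion of $\mathcal R^\Gamma_{>0}(M)$ into*
$$\mathcal L=\{g\in\mathcal R^\Gamma(M):\lambda(g)>0\}$$
*is a homotopy equivalence. The analogous statement holds for metrics on a closed connected orbifold of dimension at least two.*

*Proof.* For $g\in\mathcal L$ take $f=-2\log v_g$, and consider $g^s$ for $0\le s\le1$. By (2.3), every $g^s$ lies in $\mathcal L$ and $g^1$ has psc. If $g$ has psc, so does every $g^s$, because the bracket in (2.2) is concave in $s$. This homotopy starts at the identity, preserves both spaces, and ends in the smaller one. ∎

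We will also use a consequence of the Sobolev and Hölder inequalities. On a closed manifold $Y$, consider a family of metrics uniformly equivalent to a fixed one. There are $C,\alpha>0$ such that, for each of these metrics and every measurable $E\subset Y$,
$$
\int_E u^2\le C\,\mathrm{vol}(E)^\alpha\int_Y\big(|du|^2+u^2\big). \tag{2.4}
$$

## 3. Monotonicity and the non-abelian case

Write the Lie algebra of $\Gamma$ as $\mathfrak z\oplus\mathfrak s$, with $\mathfrak z$ the centre and $\mathfrak s$ semisimple. Choose an $\mathrm{Ad}(\Gamma)$-invariant inner product that makes this sum orthogonal and equals minus the Killing form on $\mathfrak s$. Take an orthonormal basis adapted to the sum, and let $X_a$ be the corresponding vector fields on $M$. The tensor
$$\Omega=\sum_aX_a\otimes X_a$$
is $\Gamma$-invariant.

Write $g^{-1}$ for the dual metric on $T^*M$. The *Cheeger deformation* of $g\in\mathcal R^\Gamma(M)$ is the family $g_t\in\mathcal R^\Gamma(M)$ defined by
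$$
g_t^{-1}=g^{-1}+t\,\Omega,\qquad t\ge0 .
$$

**Proposition 3.1.** *For every invariant smooth positive measure $m$,*
$$
\frac{\partial}{\partial t}S(g_t,m)=\sum_a|\nabla^{g_t}X_a|^2_{g_t}\ \ge 0.
$$

*Proof.* Consider any variation $\dot g=h$ with $m$ fixed, so that $\dot f=\frac12\operatorname{tr}h$. The standard variation formulas are
$$
\begin{aligned}
(\mathrm{scal})^{\cdot}&=-\Delta\operatorname{tr}h+\operatorname{div}\operatorname{div}h-\langle\mathrm{Ric},h\rangle,\\
(\Delta f)^{\cdot}&=\Delta\dot f-\langle\nabla^2f,h\rangle-\langle\operatorname{div}h-\tfrac12d\operatorname{tr}h,\,df\rangle,\\
(|df|^2)^{\cdot}&=2\langle d\dot f,df\rangle-h(\nabla f,\nabla f).
\end{aligned}
$$
All terms containing $\operatorname{tr}h$ cancel in $\dot S$, leaving
$$
\dot S=\operatorname{div}\operatorname{div}h-\langle\mathrm{Ric}+2\nabla^2f,h\rangle-2\langle\operatorname{div}h,df\rangle+h(\nabla f,\nabla f). \tag{3.1}
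$$

Let $X$ be a Killing field with $Xf=0$, and take $h=X^\flat\otimes X^\flat$. Then $h(\nabla f,\nabla f)=0$ and
$$
\operatorname{div}h=(\nabla_XX)^\flat,\qquad
\operatorname{div}(\nabla_XX)=\mathrm{Ric}(X,X)-|\nabla X|^2,\qquad
\nabla^2f(X,X)=-df(\nabla_XX).
$$
So (3.1) equals $-|\nabla X|^2$.

Along the Cheeger deformation, $\partial_tg_t=-\sum_aX_a^\flat\otimes X_a^\flat$, with $\flat$ taken for $g_t$. Each $X_a$ is Killing for $g_t$ and annihilates the invariant function $f_t$ defined by $m=e^{-f_t}d\mathrm{vol}_{g_t}$. The claim follows because (3.1) is linear in $h$. ∎

**Lemma 3.2.** *If $\Gamma_0$ is non-abelian, every invariant metric satisfies $\sum_a|\nabla X_a|^2\ge\frac12$ everywhere.*

*Proof.* Let all indices run over the basis of $\mathfrak s\neq0$. The structure constants $c_{abe}$ are totally antisymmetric, and our normalization says that $\sum_{a,b}c_{abe}c_{abe'}=\delta_{ee'}$. Hence
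$$
\sum_e|X_e|^2=\sum_{a,b}\big|[X_a,X_b]\big|^2\le4\sum_{a,b}|\nabla_{X_a}X_b|^2\le2\Big(\sum_a|X_a|^2\Big)\Big(\sum_b|\nabla X_b|^2\Big).
$$
The last step uses $|Av|^2\le\frac12|A|^2|v|^2$ for a skew-symmetric endomorphism $A$ with Hilbert–Schmidt norm $|A|$.

This proves the claim wherever some $X_e$ is non-zero. That set is dense, because the action is effective and a non-zero Killing field on a connected manifold cannot vanish on a non-empty open set. ∎

**Proof of Theorem 1 in case (A).** Define
$$
\Phi_t(g)=J_t\,g_t,\qquad J_t=\Big(\frac{d\mathrm{vol}_g}{d\mathrm{vol}_{g_t}}\Big)^{2/(n-1)} .
$$
This is continuous in $(t,g)$, and $\Phi_0(g)=g$. Apply (2.3) with $s=1$ to the metric $g_t$ and the measure $m=d\mathrm{vol}_g$. Together with Proposition 3.1 and Lemma 3.2, this gives
$$
J_t\cdot\mathrm{scal}_{\Phi_t(g)}\ \ge\ S(g_t,d\mathrm{vol}_g)\ \ge\ \mathrm{scal}_g+\frac t2 . \tag{3.2}
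$$
In particular, $\mathcal R^\Gamma_{>0}(M)\neq\emptyset$.

Fix any $g_*\in\mathcal R^\Gamma(M)$. For $g\in\mathcal R^\Gamma_{>0}(M)$ and $s\in[0,1]$, put
$$
g[s]=(1-s)g+sg_*,\qquad \tau(g,s)=s+2\max\big\{0,-\min_M\mathrm{scal}_{g[s]}\big\}.
$$
By (3.2), the metric $\Phi_{\tau(g,s)}(g[s])$ has psc. It equals $g$ for $s=0$ and is independent of $g$ for $s=1$. This is a contraction. ∎

## 4. Torus actions and the orbit space

From now on $\Gamma_0=T$ is a torus, possibly trivial. Put $d=n-\dim T$.

Let $Z\subset M$ be the set of points with infinite isotropy group. It is $\Gamma$-invariant. It is a finite union of fixed sets of non-trivial subtori, and hence of closed submanifolds of codimension at least two. Put
$$M^\circ=M\setminus Z,\qquad B=M^\circ/\Gamma .$$
Then $B$ is a $d$-dimensional orbifold, in general non-compact. Its smooth functions are the invariant smooth functions on $M^\circ$.

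Each $g\in\mathcal R^\Gamma(M)$ induces a quotient metric $\bar g$ on $B$. The dual metric $\bar g^{-1}$ is the restriction of $g^{-1}$ to the covectors that annihilate the orbits. This has two consequences:

* all the metrics $g_t$ have the same quotient metric;
* $\bar g^{-1}$ depends linearly on $g^{-1}$.

**Proposition 4.1.** *Let $g\in\mathcal R^\Gamma(M)$.*

1. *The function $t\mapsto\lambda(g_t)$ is non-decreasing and converges to $\lambda(\bar g)$ as $t\to\infty$.*
2. *For each $v\in C_c^\infty(B)$ there is $u\in C^\infty(M)$, supported in the preimage of $\operatorname{supp}v$, with $\|u\|_{L^2(g)}=\|v\|_{L^2(\bar g)}$ and $Q_g(u)\le Q_{\bar g}(v)$.*

*Proof.* Put $m=d\mathrm{vol}_g$ and $S_t=S(g_t,m)$. Let $\bar m=e^{-\bar f}d\mathrm{vol}_{\bar g}$ be the push-forward of $m$ to $B$. Regard $S_\infty=S(\bar g,\bar m)$ as a function on $M^\circ$.

*Pointwise limit.* Near a point of $M^\circ$, choose coordinates $(x^i,\varphi^a)$ with $X_a=\partial_{\varphi^a}$. Then
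$$
g_t^{-1}=\bar g^{ij}(\partial_{x^i}-A_i^a\partial_{\varphi^a})\otimes(\partial_{x^j}-A_j^b\partial_{\varphi^b})+(G^{ab}+t\delta^{ab})\,\partial_{\varphi^a}\otimes\partial_{\varphi^b},
$$
where $\bar g^{ij}$, $A^a_i$ and $G^{ab}$ depend only on $x$. The measure $m$ is a constant multiple of $\bar m\otimes d\varphi$.

Substitute $\varphi=\sqrt t\,\psi$. As $t\to\infty$, the coefficients of $g_t$ converge smoothly to those of the product $\bar g+|d\psi|^2$. The measure remains a constant multiple of $\bar m\otimes d\psi$. Therefore $S_t\to S_\infty$ on $M^\circ$. By Proposition 3.1 the convergence is monotone, starting from $S_0=\mathrm{scal}_g$.

*Quadratic forms.* For $0\le t\le\infty$ and invariant $u\in H^1(M)$, put
$$
q_t(u)=\int_M\big(4|du|_g^2+S_tu^2\big)\,dm .
$$
For invariant $u$ we have $|du|_{g_t}=|du|_g$. By (2.1) and the invariance of the first eigenfunction, $\lambda(g_t)$ is the minimum of $q_t$ over invariant $u$ with $\int u^2dm=1$.

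Applying (2.1) on $B$ gives $q_\infty(u)=Q_{\bar g}(e^{-\bar f/2}u)$ for invariant $u\in C_c^\infty(M^\circ)$. Since $q_t$ is non-decreasing in $t$, we obtain (2) with $u=e^{\bar f/2}v$. We also see that $\lambda(g_t)$ increases to a limit $\Lambda\le\lambda(\bar g)<\infty$.

*The reverse inequality.* For $j\in\mathbb N$, let $u_j\ge0$ be the normalized minimizer of $q_j$. Since $S_j\ge\min\mathrm{scal}_g$, the $u_j$ are bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to an invariant $u\ge0$ of norm one. For each fixed $t<\infty$,
$$q_t(u)\le\liminf_j q_t(u_j)\le\Lambda .$$
Monotone convergence gives $q_\infty(u)\le\Lambda$. In particular, $\int|S_\infty|u^2dm<\infty$.

It remains to approximate $u$ by invariant functions in $C_c^\infty(M^\circ)$, both in $H^1$ and in $L^2(|S_\infty|\,m)$. By truncation we may assume that $u$ is bounded. Let $\rho=\operatorname{dist}_g(\cdot,Z)$. Define $\chi_\varepsilon$ to be $0$ for $\rho\le\varepsilon^2$, to be $1$ for $\rho\ge\varepsilon$, and to be $\log(\rho/\varepsilon^2)/\log(1/\varepsilon)$ in between.

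Since $\mathrm{vol}\{\rho\le r\}=O(r^2)$, we have $\int|d\chi_\varepsilon|^2dm=O(1/|\log\varepsilon|)$. With dominated convergence, this shows that $\chi_\varepsilon u\to u$ in both norms. Each $\chi_\varepsilon u$ has compact support in $M^\circ$, where $S_\infty$ is locally bounded. Mollifying and averaging over $\Gamma$ completes the approximation. Thus $\lambda(\bar g)\le\Lambda$. ∎

By Proposition 4.1, the function $g\mapsto\lambda(\bar g)=\sup_t\lambda(g_t)$ is lower semicontinuous. Hence
$$
\mathcal D=\{g\in\mathcal R^\Gamma(M):\lambda(\bar g)>0\}
$$
is open, and it contains $\mathcal L$.

**Proposition 4.2.** *The inclusion $\mathcal R^\Gamma_{>0}(M)\subset\mathcal D$ is a homotopy equivalence.*

*Proof.* The increasing open sets $U_j=\{g:\lambda(g_j)>0\}$, $j\in\mathbb N$, cover the metrizable space $\mathcal D$. Choose a subordinate locally finite partition of unity $(\rho_j)$, and put $\tau=\sum_jj\rho_j$. By monotonicity, $\lambda(g_{\tau(g)})>0$.

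The homotopy $(g,s)\mapsto g_{s\tau(g)}$ starts at the identity, preserves $\mathcal D$ and $\mathcal L$, and ends in $\mathcal L$. So $\mathcal L\subset\mathcal D$ is a homotopy equivalence. Now apply Lemma 2.1. ∎

**Proof of Theorem 3.** Here $B=M/\Gamma$ is closed. If $d\le1$, every metric on $B$ is flat and has $\lambda=0$, so both spaces are empty. Assume $d\ge2$.

The map $g\mapsto\bar g$ has a continuous section: add the pull-back of a metric on $B$ to the vertical part of a fixed invariant metric. Two invariant metrics with the same quotient are joined by linear interpolation of their dual metrics, and the quotient is constant along this path. So $g\mapsto\bar g$ is a homotopy equivalence from $\mathcal D$ to the space of metrics on $B$ with $\lambda>0$. Now apply Proposition 4.2, and Lemma 2.1 on $B$. ∎

## 5. Fixed components of codimension two

By Section 3, it remains to prove Theorem 1 when $\Gamma_0=T$ is a torus and (B) holds. We assume this throughout the section.

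Write points of $\mathbb R^d$ as $(r,y)\in\mathbb R\times\mathbb R^{d-1}$. Put $\mathbb H=\{r>0\}$ and $\sigma(r,y)=(-r,y)$.

### 5.1. Standard tubes

A *standard tube* is an invariant open set $N\subset M$ together with an equivariant diffeomorphism
$$
N\cong\Gamma\times_H(\mathbb R^2\times\mathbb R^{d-1}).
$$
Here $H$ is a one-dimensional closed subgroup. It acts trivially on $\mathbb R^{d-1}$, and it acts on $\mathbb R^2$ with image $\mathrm{SO}(2)$ or $\mathrm O(2)$.

Denote the fibre coordinates by $(z,y)$. The map $(|z|,y)$ identifies $N/\Gamma$ with $\overline{\mathbb H}$. It identifies $(N\cap M^\circ)/\Gamma\subset B$ diffeomorphically with $\mathbb H$. Put
$$N_1=\{|z|^2+|y|^2<1\}\subset N.$$

**Lemma 5.1.** *Fix an invariant metric. For every $\delta>0$ there is a standard tube with $\mathrm{vol}(M\setminus N_1)<\delta$.*

*Proof.* We first find one standard tube. Let $F$ be a codimension-two fixed component of a circle $T_1\subset T$. The torus $T$ preserves $F$. The principal isotropy group of this action on $F$ is its kernel. By effectiveness, this kernel acts faithfully on each normal plane of $F$, so its identity component is $T_1$.

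Thus $\Gamma_x$ has identity component $T_1$ for all $x$ in a non-empty open subset $F'\subset F$. Choose $x\in F'$ such that $H=\Gamma_x$ has as few components as possible.

The group $H$ normalizes $T_1$ and fixes $x$, so it preserves $F$. The slice representation at $x$ therefore splits as $\nu_xF\oplus W$, with $W\subset T_xF$ of dimension $d-1$. For small $w\in W$, the point $\exp_xw$ lies in $F'$, and its isotropy group $H_w$ satisfies $T_1\subset H_w\subset H$. By minimality, $H_w=H$. So $H$ acts trivially on $W$. Since $T_1$ acts non-trivially on $\nu_xF$, the slice theorem gives a standard tube $N$.

We now enlarge it. The union $M_{\rm pr}$ of the principal orbits is open and has full measure. It is a fibre bundle over the connected $d$-manifold $Y=M_{\rm pr}/\Gamma$ [Br, IV.3]. Choose finitely many disjoint closed coordinate balls in $Y$ whose preimages cover $M$ up to a set of volume less than $\delta$.

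There is a compactly supported isotopy of $Y$ that moves all these balls into the non-empty open set $(N_1\cap M_{\rm pr})/\Gamma$. For $d\ge2$, choose an isotopy moving the centres into this set, and precede it by shrinking the balls sufficiently. For $d=1$, the balls lie in a single arc, which can be treated as one ball.

Lift the generating time-dependent vector field horizontally to $M_{\rm pr}$, and extend it by zero. Its time-one map $\Psi$ is an equivariant diffeomorphism of $M$. The tube $\Psi^{-1}(N)$, with the transported coordinates, has the required property. ∎

**Lemma 5.2.** *Let $N$ be a standard tube.*

1. *For $g\in\mathcal R^\Gamma(M)$, the metric $\bar g|_{\mathbb H}$ extends to a smooth $\sigma$-invariant metric on $\mathbb R^d$, depending continuously on $g$.*
2. *For every smooth $\sigma$-invariant metric $h$ on $\mathbb R^d$, there is an invariant metric $L(h)$ on $N$ with quotient $h|_{\mathbb H}$, depending continuously on $h$.*

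*Proof.* (1) Use a local section of $\Gamma\to\Gamma/H$ to extend the coordinates $(z_1,z_2,y)$ to a neighbourhood of the fibre over $eH$. Consider the Gram matrix of $dz_1,dy_1,\dots,dy_{d-1}$ at the point $((r,0),y)$ of this fibre. It is smooth and positive definite for $(r,y)\in\mathbb R^d$.

At these points $d(|z|^2/2)=r\,dz_1$, so for $r>0$ the matrix is $\bar g^{-1}$. The points with parameters $(r,y)$ and $(-r,y)$ lie on one orbit. Hence the inner products of the differentials of the invariant functions $|z|^2/2$ and $y_i$ are even in $r$. It follows that the entries $\langle dz_1,dy_i\rangle$ are odd in $r$, and all other entries are even. This is $\sigma$-invariance.

(2) Write
$$
h^{-1}=a\,\partial_r\otimes\partial_r+\sum_i b_i\,(\partial_r\otimes\partial_{y_i}+\partial_{y_i}\otimes\partial_r)+\sum_{i,j}c_{ij}\,\partial_{y_i}\otimes\partial_{y_j}.
$$
The functions $a$, $b_i/r$ and $c_{ij}$ are smooth and even in $r$. By Whitney's theorem on even functions [Wh], substituting $r=|z|$ gives smooth functions of $(z,y)$. Division by $r$ and this substitution are continuous operations, by the closed graph theorem.

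With $E=z_1\partial_{z_1}+z_2\partial_{z_2}$, put
$$
h^\sharp=a\sum_{l=1}^2\partial_{z_l}\otimes\partial_{z_l}+\sum_i\frac{b_i}{r}\,(E\otimes\partial_{y_i}+\partial_{y_i}\otimes E)+\sum_{i,j}c_{ij}\,\partial_{y_i}\otimes\partial_{y_j}.
$$
This tensor is $\mathrm O(2)$-invariant. In polar coordinates it equals $h^{-1}+ar^{-2}\partial_\theta\otimes\partial_\theta$. At $z=0$ it is block diagonal with blocks $aI$ and $(c_{ij})$. So it is positive definite.

Extend $h^\sharp$ invariantly to a tensor tangent to the fibres of $N\to\Gamma/H$. The fibres and the orbits together span $TN$. Therefore $L(h)^{-1}=h^\sharp+\Omega$ defines a metric, and its quotient is $h|_{\mathbb H}$. ∎

### 5.2. Proof of Theorem 1 in case (B)

By Proposition 4.2, it suffices to show that $\mathcal D$ is contractible. It is an open subset of a Fréchet space, so it is contractible if it is weakly contractible [Pa, Thm. 15 and its corollary].

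Let $j\geq0$, and let $\xi\mapsto g_\xi$ be a continuous map $\partial D^j\to\mathcal D$. We must extend it over the disc $D^j$. The case $j=0$ means that $\mathcal D\ne\emptyset$.

By convexity, first extend it to a map $D^j\to\mathcal R^\Gamma(M)$. By lower semicontinuity, there is $c\in(0,1]$ with $\lambda(\bar g_\xi)\ge c$ for $\xi\in\partial D^j$. Put
$$P=(\partial D^j\times[0,1])\cup(D^j\times\{1\}).$$

**Step 1: choice of the tube.** The metrics $g_\xi$ form a compact family. By (2.4) and Lemma 5.1, there is a standard tube $N$ such that
$$Q_{g_\xi}(u)\ge\|u\|^2_{L^2(g_\xi)}$$
for all $\xi\in D^j$ and all smooth $u$ supported in $M\setminus N_1$. By Proposition 4.1(2),
$$
Q_{\bar g_\xi}(v)\ge\|v\|_{L^2(\bar g_\xi)}^2\quad\text{for all }v\in C_c^\infty(B)\text{ supported outside }N_1/\Gamma. \tag{5.1}
$$
We also write $\bar g_\xi$ for the metric on $\mathbb R^d$ given by Lemma 5.2(1).

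**Step 2: pushing the boundary inwards.** Let $A=[-4,4]^d$. Choose a smooth function $\beta\ge0$ that is supported in the interior of $A$ and equals $1$ on the ball of radius $3$. Let $\phi_s$ be the flow of $2\beta\,\partial_r$. Then $\phi_s(\mathbb H)\subset\mathbb H$ for $s\ge0$. On the open unit ball, $\phi_{-1}$ is translation by $(-2,0)$, so $\phi_1(\mathbb H)$ misses this ball.

For $(\xi,s)\in D^j\times[0,1]$, let $w_{\xi,s}(y)\in\mathbb R^{d-1}$ be the vector for which $\partial_r+w_{\xi,s}(y)$ is $\phi_s^*\bar g_\xi$-orthogonal to $\{r=0\}$ at $(0,y)$. Since $\bar g_\xi$ is $\sigma$-invariant, $w_{\xi,0}=0$, and $w_{\xi,s}$ is supported in $[-4,4]^{d-1}$. Define
$$
\psi_{\xi,s}(r,y)=\big(r,\ y+r\,\eta(r/\kappa)\,w_{\xi,s}(y)\big).
$$
Here $\kappa\in(0,1)$ is so small that $\kappa\,|Dw_{\xi,s}|\le\frac12$ for all parameters. Then $\psi_{\xi,s}$ is a diffeomorphism of $\mathbb R^d$ that preserves $\mathbb H$.

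Put $e_{\xi,s}=\phi_s\circ\psi_{\xi,s}$ and $k_{\xi,s}=e_{\xi,s}^*\bar g_\xi$. By construction, $\partial_r$ is $k_{\xi,s}$-orthogonal to $\{r=0\}$. Equivalently,
$$
\sigma^*k_{\xi,s}=k_{\xi,s}\quad\text{at all points of }\{r=0\}. \tag{5.2}
$$

The map $e_{\xi,s}$ is the identity outside $A$, and $e_{\xi,0}=\mathrm{id}$. Its restriction to $\mathbb H$ therefore extends by the identity to an open embedding $B\to B$. So $k_{\xi,s}$ also defines a metric on $B$, isometric to an open subset of $(B,\bar g_\xi)$.

Passing to an open subset cannot decrease $\lambda$. For $s=1$ the subset misses $N_1/\Gamma$, so (5.1) applies. We conclude that
$$
\lambda(k_{\xi,s})\ge c\qquad\text{for }(\xi,s)\in P. \tag{5.3}
$$

By O'Neill's formula, the sectional curvatures of the $\bar g_\xi$ are uniformly bounded below on $B$. Hence $\mathrm{scal}_{k_{\xi,s}}\ge-C_0$ for a uniform constant $C_0\geq 0$. Together with (5.3), this gives
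$$
4\int_B|dv|_k^2\,d\mathrm{vol}_k\le(1+C_0/c)\,Q_k(v) \tag{5.4}
$$
for $k=k_{\xi,s}$ with $(\xi,s)\in P$, and all $v\in C_c^\infty(B)$.

**Step 3: restoring the reflection symmetry.** Let $0<\varepsilon<1$. For any $(\xi,s)\in D^j\times[0,1]$, write $k=k_{\xi,s}$ and define on $\{r\ge0\}$
$$
h=h_{\xi,s}=k+\tfrac12\,\eta(r/\varepsilon)\,(\sigma^*k-k).
$$
This is a convex combination of metrics. Near $r=0$ it equals $\frac12(k+\sigma^*k)$, so it extends by reflection to a smooth $\sigma$-invariant metric on $\mathbb R^d$. It agrees with $\bar g_\xi$ outside $A$, so it also defines a metric on $B$. Moreover $h_{\xi,0}=\bar g_\xi$.

On $B$, the difference $h-k$ is supported in $A_\varepsilon=A\cap\{0<r\le\varepsilon\}$. By (5.2),
$$
|h-k|\le C\varepsilon,\qquad|\partial(h-k)|\le C,\qquad|\partial^2(h-k)|\le C/\varepsilon .
$$
Here and below, the constants $C$ are independent of $\xi,s,\varepsilon$. In particular, $|\mathrm{scal}_h|+|\mathrm{scal}_k|\le C/\varepsilon$ on $A_\varepsilon$.

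Every $v\in C_c^\infty(B)$ vanishes near $r=0$. Integrating in $r$ gives
$$\int_{A_\varepsilon}v^2\,dr\,dy\le\varepsilon^2\int_{A_\varepsilon}(\partial_rv)^2\,dr\,dy .$$
Therefore
$$
|Q_h(v)-Q_k(v)|\le\int_{A_\varepsilon}\Big(C\varepsilon|dv|_k^2+\frac C\varepsilon v^2\Big)d\mathrm{vol}_k\le C\varepsilon\int_B|dv|_k^2\,d\mathrm{vol}_k .
$$
By (5.4), we can fix $\varepsilon$ so small that $Q_h\ge\frac12Q_k$ for all $(\xi,s)\in P$. The volume measures of $h$ and $k$ are uniformly comparable. Hence
$$
\lambda(h_{\xi,s})>0\qquad\text{for }(\xi,s)\in P. \tag{5.5}
$$

**Step 4: lifting to $M$.** Choose an invariant smooth function $\chi:M\to[0,1]$ that has compact support in $N$ and equals $1$ over $A\cap\overline{\mathbb H}$. Define a continuous family $G_{\xi,s}\in\mathcal R^\Gamma(M)$ by
$$
G_{\xi,s}^{-1}=(1-\chi)\,g_\xi^{-1}+\chi\,L(h_{\xi,s})^{-1}.
$$
Passing to the quotient is linear in dual metrics, and $h_{\xi,s}=\bar g_\xi$ wherever $\chi\ne1$. So $G_{\xi,s}$ has quotient metric $h_{\xi,s}$. By (5.5), $G_{\xi,s}\in\mathcal D$ for $(\xi,s)\in P$.

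The metrics $g_\xi$ and $G_{\xi,0}$ have the same quotient. For $\xi\in\partial D^j$, linear interpolation of their dual metrics therefore stays in $\mathcal D$. Thus the original map $\partial D^j\to\mathcal D$ is homotopic in $\mathcal D$ to $\xi\mapsto G_{\xi,0}$, and then to $\xi\mapsto G_{\xi,1}$. The last map extends over $D^j$ with values in $\mathcal D$. This completes the proof of Theorem 1. ∎

## 6. Low cohomogeneity

**Lemma 6.1.** *If $\Gamma_0=T$ is a torus, $d\le2$, and (B) fails, then all isotropy groups are finite.*

*Proof.* Suppose the identity component of $T_x$ has dimension $k\ge1$. It acts faithfully on the slice at $x$, which has dimension $d+k$. Let $\ell$ be the number of non-trivial two-dimensional summands of this representation.

The weights of these summands span the dual of the Lie algebra of $T_x$, so $k\le\ell$. Also $2\ell\le k+2$. Hence $\ell=k\in\{1,2\}$, and the weights are linearly independent. Some circle therefore acts non-trivially on exactly one summand, which gives (B). ∎

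**Proof of Corollary 4.** By Theorem 1, Lemma 6.1 and Theorem 3, it suffices to consider $\mathcal R_{>0}(B)$ for a closed connected 2-orbifold $B$. Suppose this space is non-empty. By Gauss–Bonnet, every metric $h$ on $B$ then has positive average scalar curvature $a_h$.

Let $\varphi_h$ be the solution of $\mathrm{scal}_h-2\Delta\varphi_h=a_h$ with mean zero. The scalar curvature of $e^{2s\varphi_h}h$ is a positive multiple of $(1-s)\mathrm{scal}_h+sa_h$. So the identity of $\mathcal R_{>0}(B)$ is homotopic to $h\mapsto e^{2\varphi_h}h$. This map factors through the convex space of all metrics on $B$. ∎

## 7. Optimality

The first lemma is a version of the neck construction of Gromov and Lawson [GL]. We include a proof because we need it equivariantly and for arbitrary normal bundles.

**Lemma 7.1.** *Let $X$ be a closed $T$-manifold with an invariant psc metric $g$. Let $F\subset X$ be a closed invariant submanifold whose components have codimension at least three. Then the double of the complement of a small open tubular neighbourhood of $F$ has an invariant psc metric.*

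*Proof.* Near a component of codimension $q$, write $g=dr^2+g_r$, where $r$ is the distance to $F$. The level sets have mean curvature and scalar curvature
$$H_r=\frac{q-1}r+O(1),\qquad\mathrm{scal}_{g_r}=\frac{(q-1)(q-2)}{r^2}+O(1/r).$$
Since $q\geq3$, we can fix a small $r_0$ with $\mathrm{scal}_{g_r}-\mathrm{scal}_g\ge H_r/(2r)$ for $r\le r_0$.

For small $\delta>0$, put $w(r)=\delta r^{-1/2}\eta(r/r_0)$. On $\{r>\delta^2\}$, replace $g$ by
$$g'=\frac{dr^2}{1-w}+g_r .$$
Let $\mathrm{II}_r$ be the second fundamental form of the level sets. Apply the formula
$$\mathrm{scal}_g=\mathrm{scal}_{g_r}-2\partial_rH_r-H_r^2-|\mathrm{II}_r|^2$$
to $g$, and its analogue in the arclength parameter to $g'$. This gives
$$
\mathrm{scal}_{g'}=\mathrm{scal}_g+w\,(\mathrm{scal}_{g_r}-\mathrm{scal}_g)+w'H_r\ \ge\ \mathrm{scal}_g+\Big(w'+\frac w{2r}\Big)H_r .
$$
The last term vanishes for $r\le r_0/2$ and is $O(\delta)$ elsewhere. So $\mathrm{scal}_{g'}\ge\frac12\min\mathrm{scal}_g$ for small $\delta$.

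Let $s$ be the $g'$-arclength measured from $r=\delta^2$. Then $g'=ds^2+g_{r(s)}$, where
$$r''=-\tfrac12w'(r),\qquad r(0)=\delta^2,\qquad r'(0)=0 .$$
The solution of this equation is smooth and even in $s$. So $g'$ extends smoothly to the double, and the curvature bound extends by continuity. ∎

The second lemma rounds off cone angles smaller than $2\pi$; compare Li–Mantoulidis [LM].

**Lemma 7.2.** *Let $B$ be a closed connected orbifold of dimension $d\ge2$ whose singular points are modelled on $\mathbb R^{d-2}\times(\mathbb R^2/\mathbb Z_p)$, with $\mathbb Z_p$ acting by rotations. If $B$ has a psc metric $h$, then its underlying space $|B|$ has a psc metric, for a smooth structure extending that of the regular part.*

*Proof.* We work near each component $\Sigma$ of the singular set. The unit normal directions form a circle bundle over $\Sigma$, with a connection induced by $h$. Let $\omega$ be the connection form, locally defined up to sign and normalized to have period $2\pi$. The normal exponential map identifies a neighbourhood of $\Sigma$ in $|B|$ with the associated disc bundle. This defines the smooth structure.

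Consider the model metric
$$h_0=h_\Sigma+dr^2+p^{-2}r^2\omega^2 .$$
It is smooth in orbifold charts. In these charts $\Sigma$ is a fixed set, hence totally geodesic. So $h-h_0$ has vanishing 1-jet along $\Sigma$, as one sees in Fermi coordinates. Therefore $h+\eta(r/\varepsilon)(h_0-h)$ is a metric for small $\varepsilon$, with curvature bounded independently of $\varepsilon$. It equals $h_0$ for $r\le\varepsilon/2$.

Choose a smooth non-decreasing function $a$ that equals $1/p$ near $0$ and equals $1$ on $[\frac14,\infty)$. Put $a_\varepsilon(r)=a(r/\varepsilon)$. On $\{r\le\varepsilon/2\}$, replace $h_0$ by
$$h_\Sigma+a_\varepsilon(r)^2dr^2+p^{-2}r^2\omega^2 .$$
This metric is smooth on the disc bundle. The projection to $\Sigma$ is a Riemannian submersion with totally geodesic fibres. The fibres have Gauss curvature $a_\varepsilon'/(ra_\varepsilon^3)\ge0$, and the O'Neill tensor is $O(r)$. By [Be, 9.70], the scalar curvature is bounded below independently of $\varepsilon$.

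We obtain smooth metrics $\hat h_\varepsilon$ on $|B|$, uniformly equivalent to a fixed one. They satisfy $\mathrm{scal}\ge-C$ everywhere. Outside a set $E_\varepsilon$ of volume $O(\varepsilon^2)$ they satisfy $\mathrm{scal}\ge c:=\min\mathrm{scal}_h>0$. Thus
$$
Q_{\hat h_\varepsilon}(u)\ge\int_{|B|}\big(4|du|^2+cu^2\big)-(C+c)\int_{E_\varepsilon}u^2 .
$$
By (2.4), $\lambda(\hat h_\varepsilon)>0$ for small $\varepsilon$. Lemma 2.1 gives a psc metric. ∎

We use the following theorem of Schoen and Yau [SY, Thm. 1.2]. See [BZ, Thm. A] for another proof in all dimensions.

> If $Y$ is a closed oriented manifold of dimension $d\ge2$, then $Y\#(\mathbb R^d/\mathbb Z^d)$ has no psc metric.

**Proof of Theorem 2.** For connected manifolds, effectiveness and conditions (A) and (B) depend only on the local type. So (1) implies (2) by Theorem 1. Clearly (2) implies (3).

Assume that (1) fails. Then $\Gamma_0=T$ is a torus and (B) fails. If $d\le1$, then $\mathcal R^\Gamma_{>0}(M)=\emptyset$ by Lemma 6.1 and Theorem 3, so (3) fails. Assume $d\ge2$.

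*Construction of $M'$.* A principal orbit has a closed tubular neighbourhood $\Gamma/K\times D^d$. Here $K\cap T=\{1\}$, because this subgroup acts trivially on an open subset of $M$. Let $W$ be the torus $\mathbb R^d/\mathbb Z^d$ with an open disc removed. Form $M'$ by replacing $\Gamma/K\times D^d$ with $\Gamma/K\times W$. Then $M'$ is closed and connected, and it has the same local type as $M$.

We claim that $M'$ does not even have a $T$-invariant psc metric. Suppose it does. Pass to the orientation cover if $M'$ is non-orientable; the action lifts canonically. We obtain a closed, connected, orientable, effective $T$-manifold $X$ with three properties:

* (i) $X$ has an invariant psc metric;
* (ii) no circle in $T$ has a fixed component of codimension two;
* (iii) $X$ contains an invariant compact domain $T\times W$, with $T$ acting on the first factor.

*Removing strata of codimension at least three.* Call $x\in X$ *deep* if the fixed set of its isotropy group $T_x$ has codimension at least three at $x$. Only finitely many subgroups occur as isotropy groups of deep points. If there are any, choose a maximal one $L$. Let $F$ be the union of the components of $X^L$ of codimension at least three.

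The submanifold $F$ is closed and invariant. It contains every deep point with isotropy group $L$. It is disjoint from $T\times W$, where the action is free. Replace $X$ by the double from Lemma 7.1. The double is closed, connected and orientable, and it satisfies (i) and (iii).

Every orbit of the double has a neighbourhood equivariantly diffeomorphic to an open subset of $X\setminus F$. Along the seam, such a neighbourhood is the product of an interval with the normal sphere bundle of $F$. So (ii) persists, no new isotropy groups of deep points appear, and $L$ no longer occurs among them. After finitely many steps, $X$ has no deep points.

*The contradiction.* Let $x\in X$ have $T_x\neq\{1\}$. The group $T_x$ acts faithfully on the normal space of its fixed set and preserves its orientation. That normal space has dimension at most two. So it has dimension exactly two, and $T_x\subset\mathrm{SO}(2)$. By (ii), $T_x$ is finite cyclic.

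Thus $X/T$ is a closed orientable orbifold of the kind considered in Lemma 7.2. It has a psc metric by (i) and Theorem 3. By Lemma 7.2, so does the manifold $|X/T|$. By (iii), this manifold is a connected sum with $\mathbb R^d/\mathbb Z^d$, contradicting the theorem of Schoen and Yau. So (3) fails. ∎
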